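\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Maximum overhang in all directions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the plane, the maximum overhang of $n$ identical frictionless blocks is of order $n^{1/3}$. We solve the overhang problem for upright blocks in three-dimensional space, up to constant factors, for tables and target regions of arbitrary shape. The least number of blocks in a balanced stack whose shadow contains a set $K$ is comparable to the minimum of $\sum_j r_j^3$ over all covers of $K$ by discs of radii $r_j\ge1$ centered on the table.

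In particular, $n$ blocks on a single pedestal can cover an entire disc of radius of order $n^{1/3}$. Controlled diffusion on $\Z^2$ suggests $n^{1/4}$, so this gives a negative answer to a question of Florescu, Peres, and R\'acz. The lower bound holds in every dimension and for blocks of mixed sizes. With $d$ horizontal dimensions, covering a ball of radius $r$ takes $\Theta(r^{\max\{3,d\}})$ blocks, except when $d=3$, where our bounds differ by a logarithm.
\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that we have a single pedestal and a supply of identical frictionless bricks, and we want to keep the rain off a disc of radius $r$ around the pedestal. How many bricks are needed? How many does it take to close a round hole in a roof, or to build a cornice along a long wall?

In a vertical plane the answer is known. Paterson and Zwick~\cite{PZ} built stacks of $O(r^3)$ blocks with overhang $r$, and Paterson, Peres, Thorup, Winkler, and Zwick~\cite{PPTWZ} proved that $\Omega(r^3)$ blocks are necessary. Their proof views the forces in a stack as a mass distribution, which each block rearranges locally. Florescu, Peres, and R\'acz~\cite{FPR} studied such a process on $\Z^d$, in which a move splits the mass at a vertex equally among its neighbors. They showed that moving a constant mass to distance $r$ takes $\Theta(r^{d+2})$ moves, and asked whether this is relevant to overhang in higher dimensions.

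For the disc their result suggests the answer $r^4$. Placing $r$ planar stacks side by side also uses order $r^4$ blocks. We show that the answer is $r^3$: up to a constant factor, covering the whole disc costs no more than reaching one point of its boundary. Our main result determines the cost of covering any region from any table.

\subsection{Setting and main result}\label{sec:setting}

We work in $\R^d\times[0,\infty)$, with gravity acting along the last coordinate. Physical space is the case $d=2$. A \emph{block} is a homogeneous upright prism. Its \emph{footprint} $F\subset\R^d$ is a convex body, and its weight $w>0$ acts at the centroid $c$ of $F$, which we call its \emph{center}. A \emph{table} is a nonempty closed set $T\subset\R^d$, placed at height zero.

\begin{definition}[Balanced stacks]\label{def:stack}
A \emph{stack} is a finite set of blocks with disjoint interiors. Its \emph{shadow} is the union of their footprints. The stack is \emph{balanced on $T$} if there are finitely many vertical contact forces, each with a magnitude $m\ge0$ and a position $x\in\R^d$ where the bottom of a block touches the table or the top of another block, such that every block satisfies
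\begin{equation}\label{eq:balance}
\sum_{\mathrm{below}} m = w+\sum_{\mathrm{above}} m,
\qquad
\sum_{\mathrm{below}} m\,x = w\,c+\sum_{\mathrm{above}} m\,x .
\end{equation}
The sums run over the forces on the bottom and on the top of the block.
\end{definition}

For $d=1$ this is the model of~\cite{PZ,PPTWZ}. Nothing is lost by ignoring frictionless contacts between side faces. Indeed, if block $j$ pushes block $i$ sideways with a force $f\ne0$, then $f\cdot(c_i-c_j)>0$ by convexity. These products sum to zero, because the net horizontal force on each block vanishes, so no such force occurs.

The \emph{cell} of $z\in\Z^d$ is $z+[-\frac12,\frac12]^d$. A \emph{unit block} has weight $1$, height $1$, and a translate of a cell as its footprint. Rectangular bricks of any other fixed shape are equivalent by rescaling the axes. We write $B(z,r)$ for a closed Euclidean ball.

\begin{definition}\label{def:cost}
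For a table $T$ and a bounded set $K\subset\R^d$, let $N(T,K)$ be the minimum number of unit blocks in a stack that is balanced on $T$ and whose shadow contains $K$. Let
\[
\cC(T,K):=\inf\Big\{\sum_j r_j^3 \;:\; K\subset\bigcup_j B(v_j,r_j),\ v_j\in T,\ r_j\ge1\Big\}.
\]
\end{definition}

\begin{theorem}\label{thm:main}
Let $d\in\{1,2\}$. For every table $T$ that is a union of cells and every nonempty bounded set $K$,
\[
N(T,K)=\Theta\big(\cC(T,K)\big),
\]
where the implied constants are absolute.
\end{theorem}

Here are the answers to the three opening questions. For a finite nonempty set $\Lambda\subset\Z^d$, \emph{roofing} $\Lambda$ means that $K$ is the union of the cells of $\Lambda$ and $T$ is the union of all other cells. We then write $\delta(z):=\dist(z,\Z^d\setminus\Lambda)$.

\begin{corollary}\label{cor:examples}
Let $d=2$ and $r\ge1$.
\begin{enumerate}[(i)]
\item Covering the disc $B(0,r)$ from the single cell at the origin takes $\Theta(r^3)$ blocks.
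\item Covering a rectangle of depth $r$ and length $\ell\ge r$ along the edge of a half-plane table takes $\Theta(\ell r^2)$ blocks.
\item Roofing $\Lambda$ takes $\Theta\big(\sum_{z\in\Lambda}\delta(z)\big)$ blocks. In particular, a dome over a disc of radius $r$ takes $\Theta(r^3)$ blocks.
\end{enumerate}
\end{corollary}

By~(i), the largest area that $n$ blocks can cover from a pedestal is of order $n^{2/3}$. By~(ii), a long cornice with $n$ blocks per unit length can overhang by order $n^{1/2}$, which is impossible in the plane. By~(iii), a roof costs as much as a solid heap with unit slopes over the opening.

\subsection{Further results for other blocks and dimensions}\label{sec:further}

The lower bound in Theorem~\ref{thm:main} is a special case of the following result, in which blocks may have different shapes, sizes, and horizontal orientations.

\begin{theorem}\label{thm:cover}
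Let $d\ge1$. Consider a stack balanced on a table $T$, in which every block satisfies $w_i\ge\diam(F_i)^3$. Then its shadow is covered by balls $B(v_j,r_j)$ with $v_j\in T$, $r_j\ge\min_i\diam(F_i)$, and
\[
\sum_j r_j^3\le C\sum_i w_i ,
\]
where $C$ is an absolute constant.
\end{theorem}

In physical space the hypothesis holds, after a change of units, for stones of equal density and bounded aspect ratio. Thus no mixture of such stones of size at least one, however large some of them are, improves on the total weight of unit bricks by more than a constant factor.

In higher dimensions the behavior changes at $d=3$.

\begin{theorem}\label{thm:dims}
Let $N_d(r)$ be the number of unit blocks needed to cover $B(0,r)\subset\R^d$ from the cell at the origin. For $r\ge2$,
\[
N_d(r)=\Theta\big(r^{\max\{3,d\}}\big)\quad\text{if } d\ne3,
\qquad
\Omega(r^3)\le N_3(r)\le O(r^3\log r).
\]
For $d\neq3$, roofing $\Lambda$ takes $\Theta\big(\sum_{z\in\Lambda}\delta(z)^{\max\{3-d,0\}}\big)$ blocks. For $d=3$ it takes at least $|\Lambda|$ and at most $O\big(\sum_{z\in\Lambda}\log(1+\delta(z))\big)$ blocks. The implied constants depend only on $d$.
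\end{theorem}

So the exponent $d+2$ of~\cite{FPR} is the exponent for overhang only when $d=1$. We have not closed the logarithmic gap for $d=3$, that is, for four-dimensional blocks.

The reason for the difference is that a block, unlike a toppling move, can choose the direction in which it spreads a force, and can also gather forces together. Our construction in Section~\ref{sec:upper} uses both abilities. It is a tree of thin walls, like the H-trees of circuit layout and the networks of branched transport~\cite{BCM}. Each wall is made of slabs modeled on those of~\cite{PZ}.

The same two abilities obstruct the known lower bound methods. Projecting onto a line gives the bound of~\cite{PPTWZ} in one direction at a time, but says nothing about a hole that is surrounded by the table. The arguments of~\cite{PPTWZ,FPR} also rely on the fact that extra spreading can only help, and on an energy that only increases. Neither is available here. In Section~\ref{sec:local} we construct instead a functional that approximates the mass in a ball, ignores everything outside it, and changes little under any one block, however large the force through that block is. It uses the \emph{spread} of~\cite{PPTWZ} as a penalty, in the way that sum-of-norms clustering does~\cite{HJBV,LOL}. Section~\ref{sec:lower} deduces Theorem~\ref{thm:cover}, and Section~\ref{sec:proofs} collects the consequences.

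Other recent work on overhang treats the planar problem, for blocks of unequal widths and masses~\cite{GS} and for exact optima~\cite{ZZC}. Our proofs are self-contained.

\subsection{Notation and preliminaries}\label{sec:notation}

A \emph{mass distribution} is a finite family $\mu=(x_i,m_i)_{i\in I}$ of \emph{atoms}, with $x_i\in\R^d$ and $m_i\ge0$. Different atoms may have the same position, and $\mu+\nu$ denotes the disjoint union of two families. We write $\mu(A)$ for the mass in a set $A$, and
\[
|\mu|=\sum_i m_i,\qquad M_1[\mu]=\sum_i m_ix_i,\qquad M_2[\mu]=\sum_i m_i|x_i|^2 .
\]

\begin{definition}[Moves]\label{def:move}
A \emph{move} on a set $F\subset\R^d$ replaces $\kappa+\alpha$ by $\kappa+\beta$, where the atoms of $\alpha$ and $\beta$ lie in $F$, $|\alpha|=|\beta|$, and $M_1[\alpha]=M_1[\beta]$. Its \emph{cost} is $\diam(F)^3$.
\end{definition}

The reverse of a move is again a move. As in~\cite{PPTWZ}, a balanced stack gives a sequence of moves. Order its $n$ blocks by the height of their bottom faces, and let $\mu_0$ consist of the forces exerted by the table. The $i$th move is on $F_i$. It replaces the forces below block $i$ by the forces above it, together with the atom $(c_i,w_i)$. This is a move by~\eqref{eq:balance}. The resulting distributions satisfy
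\begin{equation}\label{eq:ends}
\mu_0(\R^d\setminus T)=0,\qquad \mu_n=(c_i,w_i)_{i\le n}.
\end{equation}

We also use the elementary Vitali lemma: every finite family of balls has a disjoint subfamily whose threefold dilations cover the whole family.

\section{Umbrellas and the upper bound}\label{sec:upper}

In this section all blocks are unit blocks, arranged in layers $0,1,2,\dots$. A block is \emph{at} $x$ if its center is $x$. A stack is \emph{aligned} if all its blocks are at points of $(\frac12\Z)^d$, and those in even layers are at points of $\Z^d$. Put
\[
\varphi_d(r):=r^3\quad(d\le2),\qquad \varphi_3(r):=r^3\log(1+r),\qquad \varphi_d(r):=r^d\quad(d\ge4).
\]

\begin{theorem}\label{thm:upper}
Let $T$ be a union of cells. If $K$ is covered by finitely many balls $B(v_j,r_j)$ with $v_j\in T$ and $r_j\ge1$, then $N(T,K)=O\big(\sum_j\varphi_d(r_j)\big)$, where the implied constant depends only on $d$.
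\end{theorem}

\subsection{Splitting a force along a line}\label{sec:split}

We first place all blocks along one coordinate axis, which we identify with $\R$. For an integer $R\ge1$ let $h:=16R$. The \emph{slab} $S_R$ has $2h$ layers. Layer $0$ has blocks at the integers $|j|\le R-1$. The other even layers have blocks at the integers $|j|\le R$. The odd layers have blocks at $j+\frac12$ for $-R\le j<R$. We call the bottom of $S_R$ its \emph{narrow face} and the top its \emph{wide face}.

\begin{lemma}\label{lem:slab}
Let $a\ge64R$. Whether $S_R$ is upright or upside down, it can be held in equilibrium by a force $a$ at each integer $|j|\le R$ on its wide face, and equal positive forces at the integers $|j|\le R-1$ on its narrow face.
\end{lemma}

\begin{proof}
We keep the narrow face at the bottom and give every block weight $\gamma$, with $\gamma=1$ in the upright case and $\gamma=-1$ in the other. Set
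\[
p:=a+\gamma\,\frac{3h-2}{2},\qquad q:=\frac{2p}{2R-1},\qquad e(j):=\frac{q\,(R^2-j^2)}{2h}\quad(|j|\le R).
\]
Then $e(\pm R)=0$ and $e(R-1)=p/h$, and the second difference of $e$ is $-q/h$. For $0\le t\le h$ define
\[
f_t(j):=a+(h-t)\Big(\frac qh+2\gamma\Big)\quad(|j|<R),
\qquad
f_t(\pm R):=\frac{tp}{h}-\gamma\,\frac{3t-2}{2}\quad(t\ge1),
\]
and $f_0(\pm R):=0$. Note that $f_h\equiv a$ and that $f_0$ is constant on $|j|<R$.

The block at $j$ in layer $2t$ receives the force $f_t(j)$ at its center. It passes up $2e(j)$ at each of $j\pm\frac12$, and $g_t(j):=f_t(j)-\gamma-4e(j)$ at $j$. The latter force is shared equally by the one or two blocks of the next layer that touch $j$. The block at $j+\frac12$ in layer $2t+1$ therefore receives $2e(j)+2e(j+1)$ at its center. At each of its two ends it passes up the force that it received at that end, plus $e(j)+e(j+1)-\gamma/2$. Every block satisfies~\eqref{eq:balance}.

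The total force leaving layer $2t+1$ at a point $|j|<R$ is $f_t(j)-2\gamma-q/h$. At $\pm R$ it is $p/h-\gamma/2$ if $t=0$, and $f_t(R)+p/h-3\gamma/2$ if $t\ge1$. In each case it equals $f_{t+1}$.

It remains to check the signs. Since $a\ge4h$, we have $\frac58a\le p\le\frac{11}8a$ and $p/h\ge\frac52$. Thus $e(j)+e(j+1)\ge\frac52$. For $|j|<R$ we have $f_t(j)\ge a-2h\ge a/2$ and $4e(j)\le4pR/h\le\frac{11}{32}a$, so $g_t(j)\ge\frac5{32}a-1>0$. Finally, $f_t(\pm R)\ge2$ for $t\ge1$, so $g_t(\pm R)>0$.
\end{proof}

The next lemma spreads a force along a segment and then gathers it at three points.

\begin{lemma}\label{lem:splitter}
For every odd $L\ge1$ there is an aligned stack $Y_L$ with the following properties. It has $O(L^3)$ blocks, in an even number $O(L^2)$ of layers, and its shadow is $[-\frac{3L}2,\frac{3L}2]\times[-\frac12,\frac12]^{d-1}$. Its bottom layer is one block at $0$, and its top layer consists of three blocks at $-L$, $0$, and $L$. For every $w\ge0$, it is in equilibrium under loads $w$ at these three points and a single supporting force at $0$.
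\end{lemma}

\begin{proof}
For odd $L$, let $P_L$ consist of $S_1,S_2,\dots,S_{(L-1)/2}$ placed one on top of another, so that $P_1$ is empty. It has $O(L^3)$ blocks and an even number $O(L^2)$ of layers. From the bottom up, $Y_L$ consists of:
\begin{itemize}
\item an upright copy of $P_{3L}$;
\item one layer of $3L$ blocks at the integers $|j|<3L/2$;
\item three upside-down copies of $P_L$, centered at $-L$, $0$, and $L$;
\item a column of $288L^2+1$ blocks at each of these three points.
\end{itemize}
The claims about size, shadow, and alignment follow from this description.

For the equilibrium, work downward. The total force on the wide face of any slab $S_R$ is at least the weight of one column. This exceeds $64R(2R+1)$, because $2R+1\le3L$. So Lemma~\ref{lem:slab} applies to each slab in turn, and turns equal forces on its upper face into equal forces on its lower face. The three copies of $P_L$ carry the same load. Hence all $3L$ blocks of the middle layer carry the same load, and $P_{3L}$ brings these forces down to the origin.
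\end{proof}

\subsection{Umbrellas}\label{sec:umbrella}

\begin{lemma}\label{lem:umbrella}
For every $k\ge0$ there is an aligned stack $U_k$, balanced on a single force at the origin, whose shadow is the cube of side $3^k$ centered at the origin. It has $O(\varphi_d(3^k))$ blocks and $O(9^k)$ layers.
\end{lemma}

\begin{proof}
Let $U_0$ be one block. To build $U_{k+1}$, let $L=3^k$ and start with a copy of $Y_L$ along the first axis. On each of its three top blocks put a copy of $Y_L$ along the second axis, and continue through all $d$ axes. The top blocks are now at the points of $\{-L,0,L\}^d$. Put a copy of $U_k$ on each of them.

Pieces added at the same stage have shadows with disjoint interiors, and different stages occupy different layers. Every copy of $Y_L$ carries three equal loads, so the stack is balanced by Lemma~\ref{lem:splitter}. The number $n_k$ of blocks satisfies
\[
n_{k+1}\le3^dn_k+O(27^k),
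\]
and the height increases by $O(9^k)$. Solving the recursion gives the claim.
\end{proof}

\subsection{Arbitrary tables}\label{sec:tables}

The umbrellas needed to cover $K$ may overlap. We place them at different heights and let their stems pass through one another.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Each ball $B(v_j,r_j)$ lies in a cube of side $3^k\le9r_j$, centered at a lattice point whose cell belongs to $T$. For each $k$, keep a maximal set of these centers with pairwise $\ell^\infty$ distances greater than $3^k$, and triple their cubes. The new cubes still cover $K$, and each meets only a bounded number of others of the same size. So we can color them with a bounded number of colors, in such a way that cubes of the same size and color are disjoint.

For each side length $3^k$ and each color, reserve a band of consecutive layers that starts at an even layer and is high enough to hold $U_k$. Arrange the bands in order of increasing $k$, so that those for $3^k$ end below height $O(9^k)$. Over each cube put a copy of $U_k$ in the appropriate band. These umbrellas do not overlap.

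Let $v\in\Z^d$ be the center of one of the umbrellas. In each layer below that umbrella, add a block at $v$, unless the footprint of a block of that layer already contains $v$. This creates no overlap, because a block at a point of $(\frac12\Z)^d$ whose footprint meets the interior of the cell of $v$ must contain $v$. Only $O(9^k)$ blocks are added for a copy of $U_k$.

Now send the weight of each umbrella, and of each added block, straight down the vertical line through its center. In every layer this line meets a block, which receives equal forces from above and from below at the same point. Its equilibrium is therefore undisturbed. The line ends on the table, so the stack is balanced. Lemma~\ref{lem:umbrella} gives the bound on its size.
\end{proof}

\section{A local bound for mass movement}\label{sec:local}

The main result of this section says that moves of total cost much less than $\rho^3$ cannot carry much mass across distance $\rho$. It makes no assumption on what happens outside the ball. We write $B_\rho:=B(0,\rho)$.

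\begin{theorem}\label{thm:local}
Let $\mu_0,\dots,\mu_n$ be obtained by a sequence of moves, and let $0<\eps\le1/20$. Suppose that $\mu_t(B_\rho)\le M$ for all $t$, and that the moves on sets meeting $B_\rho$ have total cost at most $\eps^2\rho^3$. Then for all times $t$ and $t'$,
\[
\mu_t(B_{\rho/4})\le2\mu_{t'}(B_{\rho/2})+224\,\eps M .
\]
\end{theorem}

A move of mass $m$ on a set of unit size changes the integral of a smooth function by an amount proportional to $m$. This is too much when the mass is concentrated. We replace the integral by a maximum over labelings of the atoms, with a penalty for giving different labels to a large mass. The next inequality shows that the penalty removes the dependence on $m$.

\begin{lemma}\label{lem:average}
Let $m_i\ge0$ have sum $m>0$. Let $u_i$ be vectors in a Euclidean space, with mean $\bar u=\sum_im_iu_i/m$. For all $\lambda\ge0$ and $a,b>0$,
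\[
\lambda\sum_im_i|u_i-\bar u|-a\sum_im_i|u_i-\bar u|^2-b\sum_{i,j}m_im_j|u_i-u_j|\le\frac{\lambda^3}{27ab}.
\]
\end{lemma}

\begin{proof}
Let $\Delta$ be the first sum. The second sum is at least $\Delta^2/m$ by the Cauchy--Schwarz inequality, and the third is at least $m\Delta$ by convexity. So the left side is at most
\[
\lambda\Delta-a\Delta^2/m-bm\Delta\le\lambda\Delta-2\sqrt{ab}\,\Delta^{3/2}.
\]
The last expression is largest at $\Delta=\lambda^2/(9ab)$.
\end{proof}

\subsection{A regularized second moment}\label{sec:H}

Fix $\rho,\tau>0$. For a mass distribution $\nu=(x_i,m_i)$ define
\[
H[\nu]:=\max_{u_i\in B_\rho}\Big\{\sum_im_i\big(2x_i\cdot u_i-|u_i|^2\big)-\tau\sum_{i,j}m_im_j|u_i-u_j|\Big\}.
\]
Atoms of zero mass do not affect $H$.

\begin{lemma}\label{lem:H}
\begin{enumerate}[(i)]
\item If $\nu$ and $\nu'$ are supported in $B_\rho$, then
\[
M_2[\nu]-2\tau\rho|\nu|^2\le H[\nu]\le M_2[\nu],
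\qquad
H[\nu+\nu']\ge H[\nu]+M_2[\nu']-4\tau\rho\,|\nu'|\,|\nu+\nu'| .
\]
\item If $\alpha$ and $\beta$ have the same total mass and lie in a common set of diameter $D$, then
\[
\big|H[\kappa+\beta]-H[\kappa+\alpha]\big|\le2\rho\,\big|M_1[\beta]-M_1[\alpha]\big|+D^3/\tau .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The upper bound follows from $2x\cdot u-|u|^2\le|x|^2$. For the lower bound take $u_i=x_i$ and use $|u_i-u_j|\le2\rho$. For the last inequality take the optimal labels on $\nu$, and $u_i=x_i$ on $\nu'$. The ordered pairs that involve an atom of $\nu'$ have total weight at most $2|\nu'|\,|\nu+\nu'|$.

(ii) We may assume that $|\beta|>0$. Take optimal labels $u$ for $\kappa+\beta$, and let $\bar u$ be their mean over $\beta$. Label $\kappa+\alpha$ by keeping the labels on $\kappa$ and giving every atom of $\alpha$ the label $\bar u$. By convexity, the penalty for pairs with exactly one atom in $\kappa$ does not increase. Hence, for any point $x_0$ of the common set,
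\begin{align*}
H[\kappa+\beta]-H[\kappa+\alpha]\le{}&2\big(M_1[\beta]-M_1[\alpha]\big)\cdot\bar u+2\sum_{i\in\beta}m_i(x_i-x_0)\cdot(u_i-\bar u)\\
&-\sum_{i\in\beta}m_i|u_i-\bar u|^2-\tau\sum_{i,j\in\beta}m_im_j|u_i-u_j| .
\end{align*}
We have $|\bar u|\le\rho$. By Lemma~\ref{lem:average} with $\lambda=2D$, $a=1$, and $b=\tau$, the last three terms add up to at most $8D^3/(27\tau)$. Exchanging $\alpha$ and $\beta$ completes the proof.
\end{proof}

\subsection{Localization}\label{sec:Psi}

We now use a second maximization to select the part of the mass that lies near the origin. For $\mu=(x_i,m_i)$, a \emph{selection} is a family of numbers $s_i\in[0,1]$ with $s_i=0$ whenever $x_i\notin B_\rho$. Write $s\mu:=(x_i,s_im_i)$ and define
\begin{equation}\label{eq:J}
J(\mu,s):=\frac{\rho^2}{4}\sum_im_i(s_i-s_i^2)-H[s\mu]+\tau\rho\sum_{i,j}m_im_j\min\{s_i,s_j\},
\qquad
\Psi[\mu]:=\max_sJ(\mu,s).
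\end{equation}
The maximum exists by continuity, and it depends only on the atoms in $B_\rho$.

\begin{lemma}\label{lem:Psi}
Suppose that $\mu(B_\rho)\le M$ and $\tau M\le\rho/20$. Then
\begin{equation}\label{eq:sandwich}
\frac{\rho^2}{32}\,\mu(B_{\rho/4})\le\Psi[\mu]\le\frac{\rho^2}{16}\,\mu(B_{\rho/2})+3\tau\rho M^2 .
\end{equation}
Moreover, some optimal selection vanishes outside $B_{3\rho/4}$.
\end{lemma}

\begin{proof}
For the lower bound take $s=1/2$ on $B_{\rho/4}$ and $s=0$ elsewhere, and use $H\le M_2$. For the upper bound, Lemma~\ref{lem:H}(i) gives
\[
J(\mu,s)\le\sum_im_i\Big(\frac{\rho^2}4(s_i-s_i^2)-s_i|x_i|^2\Big)+3\tau\rho M^2 .
\]
The expression in parentheses is at most $\rho^2/16$, and it is nonpositive when $|x_i|>\rho/2$.

Next, let $s$ be any selection, and obtain $s^\circ$ by setting it to zero outside $B_{3\rho/4}$. Let $\sigma:=|s\mu|-|s^\circ\mu|$. We compare the three terms of~\eqref{eq:J} in order, using Lemma~\ref{lem:H}(i) for the second:
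\[
J(\mu,s)-J(\mu,s^\circ)\le\frac{\rho^2}4\sigma-\Big(\frac{9\rho^2}{16}-4\tau\rho M\Big)\sigma+2\tau\rho M\sigma
\le\Big(\frac3{10}-\frac5{16}\Big)\rho^2\sigma\le0 . \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:lipschitz}
Let $\mu'$ be obtained from $\mu$ by a move on a set $F$ of diameter $D\le\rho/4$. Suppose that $\mu(B_\rho),\mu'(B_\rho)\le M$ and $\tau M\le\rho/20$. Then $|\Psi[\mu']-\Psi[\mu]|\le4D^3/\tau$.
\end{lemma}

\begin{proof}
Moves are reversible, so it suffices to bound $\Psi[\mu']-\Psi[\mu]$ from above. Write $\mu=\kappa+\alpha$ and $\mu'=\kappa+\beta$, where we may assume that $|\beta|>0$. Let $s$ be an optimal selection for $\mu'$ that vanishes outside $B_{3\rho/4}$, and let $\bar s$ be its mean over $\beta$. Define $\tilde s$ on $\mu$ to be $s$ on $\kappa$ and $\bar s$ on $\alpha$. This is a selection: if $\bar s>0$, then $F$ meets $B_{3\rho/4}$, and so $F\subset B_\rho$.

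We compare $J(\mu',s)$ with $J(\mu,\tilde s)$ term by term. The first term of~\eqref{eq:J} contributes
\[
-\frac{\rho^2}4\sum_{i\in\beta}m_i(s_i-\bar s)^2
\]
to the difference $J(\mu',s)-J(\mu,\tilde s)$.

For the second term, note that $s\beta$ and $\bar s\alpha$ have the same total mass. Since $M_1[\alpha]=M_1[\beta]$, for any $x_0\in F$ we have
\[
M_1[s\beta]-M_1[\bar s\alpha]=\sum_{i\in\beta}m_i(s_i-\bar s)(x_i-x_0).
\]
By Lemma~\ref{lem:H}(ii), the second term contributes at most
\[
\frac{D^3}\tau+2\rho D\sum_{i\in\beta}m_i|s_i-\bar s| .
\]

For the third term, write $\min\{s_i,s_j\}=\frac12(s_i+s_j)-\frac12|s_i-s_j|$. The part coming from $s_i+s_j$ is the same for both distributions, because $|\mu'|=|\mu|$ and $|s\mu'|=|\tilde s\mu|$. In the other part, the pairs with exactly one atom in $\kappa$ contribute at most zero, by convexity. So the third term contributes at most
\[
-\frac{\tau\rho}2\sum_{i,j\in\beta}m_im_j|s_i-s_j| .
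\]

Add the three contributions and apply Lemma~\ref{lem:average} with $\lambda=2\rho D$, $a=\rho^2/4$, and $b=\tau\rho/2$. This gives
\[
\Psi[\mu']-\Psi[\mu]\le J(\mu',s)-J(\mu,\tilde s)\le\frac{D^3}\tau+\frac{64D^3}{27\tau}\le\frac{4D^3}\tau . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We may assume that $M>0$. Take $\tau:=\eps\rho/M$. Moves on sets disjoint from $B_\rho$ do not change $\Psi$. Every other move is on a set of diameter at most $\eps^{2/3}\rho\le\rho/4$. By Lemma~\ref{lem:lipschitz},
\[
\Psi[\mu_t]\le\Psi[\mu_{t'}]+4\eps^2\rho^3/\tau=\Psi[\mu_{t'}]+4\eps\rho^2M .
\]
Together with~\eqref{eq:sandwich} this gives
\[
\frac{\rho^2}{32}\,\mu_t(B_{\rho/4})\le\frac{\rho^2}{16}\,\mu_{t'}(B_{\rho/2})+7\eps\rho^2M . \qedhere
\]
\end{proof}

\section{The lower bound}\label{sec:lower}

We show that every block lies at the center of a ball that reaches the table and contains weight comparable to the cube of its radius. Let $\eps:=2^{-15}$ and $\eta:=2^{-14}\eps^2$, so that $224\,\eps\le1/128$.

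\begin{proposition}\label{prop:density}
Consider a stack as in Theorem~\ref{thm:cover}, and a block in it with center $z$ and footprint $F$. There is a radius $\rho\ge\max\{\dist(z,T),\diam(F)\}$ such that the blocks with centers in $B(z,\rho)$ have total weight at least $\eta\rho^3$.
\end{proposition}

\begin{proof}
Translate so that $z=0$, and let $\mu_0,\dots,\mu_n$ be the distributions of Section~\ref{sec:notation}. Define
\[
W(\rho):=\mu_n(B_\rho),\qquad M(\rho):=\max_t\mu_t(B_\rho),\qquad \Gamma(\rho):=\sum_{i:\,F_i\cap B_\rho\ne\emptyset}\diam(F_i)^3 .
\]
By~\eqref{eq:ends}, $W(\rho)$ is the weight of the blocks with centers in $B_\rho$. Let $R:=\max\{\dist(0,T),\diam(F)\}$, and suppose for contradiction that
\begin{equation}\label{eq:sparse}
W(\rho)<\eta\rho^3\qquad\text{for all }\rho\ge R .
\end{equation}
The given block has weight at least $\diam(F)^3$, so $R=\dist(0,T)$.

We first bound the costs. Let $\rho\ge R$. If $F_i$ met $B_\rho$ and $|c_i|>2\rho$, then $\diam(F_i)\ge|c_i|/2$. This would give $W(|c_i|)\ge|c_i|^3/8$, contrary to~\eqref{eq:sparse}. Hence
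\begin{equation}\label{eq:costs}
\Gamma(\rho)\le W(2\rho)\le8\eta\rho^3\le\eps^2\rho^3\qquad(\rho\ge R).
\end{equation}

Next we show that large forces cannot be present near the origin at any time. The idea is that they would have no way to leave before the end. By~\eqref{eq:costs}, Theorem~\ref{thm:local} applies to $B_{4\rho}$ for every $\rho\ge R$. Taking $t'=n$ gives
\[
M(\rho)\le2W(2\rho)+\frac{M(4\rho)}{128}\le16\eta\rho^3+\frac{M(4\rho)}{128}.
\]
The quantity $S:=\sup_{\rho\ge R}M(\rho)/\rho^3$ is finite, since the total mass is finite. The last display gives $S\le16\eta+S/2$. Therefore
\begin{equation}\label{eq:forces}
M(R)\le32\eta R^3 .
\end{equation}

Finally we move inward, now comparing with time $0$. We claim that for $\rho=R,R/4,R/16,\dots$,
\begin{equation}\label{eq:induction}
M(\rho)\le32\eta\rho^3\qquad\text{and}\qquad\Gamma(\rho)\le\eps^2\rho^3 .
\end{equation}
For $\rho=R$ this is~\eqref{eq:forces} and~\eqref{eq:costs}. Suppose that it holds for some $\rho\le R$. The ball $B_{\rho/2}$ is disjoint from the table, so $\mu_0(B_{\rho/2})=0$. Theorem~\ref{thm:local} with $t'=0$ gives
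\[
M(\rho/4)\le M(\rho)/128\le32\eta(\rho/4)^3 .
\]
Every footprint that meets $B_{\rho/4}$ has diameter at most $\Gamma(\rho)^{1/3}\le\rho/4$, so its center lies in $B_\rho$. Consequently
\[
\Gamma(\rho/4)\le W(\rho)\le M(\rho)\le2^{11}\eta(\rho/4)^3\le\eps^2(\rho/4)^3 .
\]
This proves~\eqref{eq:induction}. It follows that $M(4^{-k}R)\to0$. But $M(\rho)$ is at least the weight of the given block for every $\rho>0$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
For each block $i$, let $B(c_i,\rho_i)$ be the ball given by Proposition~\ref{prop:density}. It contains $F_i$ and a point $v_i\in T$. By the Vitali lemma there is a set $I$ of indices such that the balls $B(c_i,\rho_i)$, $i\in I$, are disjoint and their threefold dilations cover the shadow. Then the balls $B(v_i,4\rho_i)$, $i\in I$, also cover the shadow. By disjointness,
\[
\sum_{i\in I}(4\rho_i)^3\le\frac{64}\eta\sum_iw_i . \qedhere
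\]
\end{proof}

\section{Proofs of the remaining results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Theorem~\ref{thm:upper}. For the lower bound, multiply all weights and forces in a stack of unit blocks by $d^{3/2}$. The stack remains balanced and now satisfies the hypothesis of Theorem~\ref{thm:cover}. Hence, in every dimension,
\begin{equation}\label{eq:lower}
\cC(T,K)\le Cd^{3/2}N(T,K). \qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dims}]
Consider first the ball. The upper bounds follow from Theorem~\ref{thm:upper}. Any cover of $B(0,r)$ by balls of radius at least $1$ centered in the cell of the origin includes a ball of radius $\Omega(r)$. So~\eqref{eq:lower} gives $N_d(r)=\Omega(r^3)$. Each footprint has volume $1$, so also $N_d(r)=\Omega(r^d)$.

Now consider roofing $\Lambda$. By volume, at least $|\Lambda|$ blocks are needed. If $d\le2$, then a ball of radius $r\ge1$ centered on the table contains $O(r^d)$ points of $\Lambda$, and each of them has $\delta(z)=O(r)$. It follows that $\sum_{z\in\Lambda}\delta(z)^{3-d}=O(\cC(T,K))$, and~\eqref{eq:lower} gives the lower bound.

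For the upper bound, apply the Vitali lemma to the balls $B(z,\delta(z)/2)$, $z\in\Lambda$, and let $\Lambda'$ be the set of selected centers. Then $K$ is covered by balls centered on the table, one of radius $O(\delta(z))$ for each $z\in\Lambda'$. Each selected ball contains $\Omega(\delta(z)^d)$ lattice points $y$. All of them lie in $\Lambda$ and satisfy $\delta(y)=\Theta(\delta(z))$. The selected balls are disjoint, so Theorem~\ref{thm:upper} gives
\[
N(T,K)=O\Big(\sum_{z\in\Lambda'}\varphi_d(\delta(z))\Big)=O\Big(\sum_{y\in\Lambda}\frac{\varphi_d(\delta(y))}{\delta(y)^d}\Big).
\]
This is the stated bound in every dimension.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
Parts (i) and (iii) are the case $d=2$ of the preceding proof. For (ii), the rectangle is covered by $O(\ell/r)$ discs of radius $2r$ centered on the edge of the table. Conversely, in any admissible cover, the discs that meet the far side of the rectangle have radii at least $r$, and their diameters add up to at least $\ell$. So $\sum_jr_j^3\ge\ell r^2/2$. Now apply Theorem~\ref{thm:main}.
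\end{proof}

\section{Open problems}\label{sec:open}

\begin{itemize}
\item \textbf{The critical dimension.} Is $N_3(r)=\Theta(r^3\log r)$? Our umbrella spends order $r^3$ blocks at each of $\log r$ scales. The difficulty is to rule out stacks in which the same blocks do the work of many scales.

\item \textbf{The constant for the disc.} Does $N_2(r)/r^3$ converge? If so, what is the limiting shape of the main load-bearing walls? We have made no attempt to optimize the constants.

\item \textbf{Bricks of finite strength.} Near the stem of our umbrella a single block carries a force of order $r^3$. How does the cost change if the force on each block is limited?
\end{itemize}

\end{document}
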